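\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[a4paper,margin=0.92in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\be}{\mathbf e}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\sM}{\mathsf M}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\intr}{\operatorname{int}}
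\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}

\title[A sharp covering criterion]{Heisenberg Uniqueness Pairs for Convex Curves:\\ A Sharp Covering Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the critical density of zeros for the Fourier transform of a
smooth measure on an analytic convex curve. The zeros may be placed
irregularly on finitely many rays, or scattered through a sector, in
directions that are nowhere normal to the curve. Each direction supplies
a strip whose width is twice the density of zeros in that direction. We
prove that a nonzero compactly supported density lying in every Gevrey
class can have these zeros exactly when the strips fail to cover the
curve. In that case the pre-annihilator is infinite-dimensional, so the
curve and the set are not a Heisenberg uniqueness pair. The critical
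case is included, and no periodicity is assumed. For the positive
hyperbola branch, the criterion extends the known supercritical theorems
from shifted lattice crosses to irregular crosses, with the same sharp
constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a plane curve and let $\Lambda\subset\R^2$. The
\emph{pre-annihilator} $\cA(\Gamma,\Lambda)$ is the space of densities
$f\in L^1(\Gamma)$ for which
\[
 \int_\Gamma e^{\pi i\lambda\cdot x}f(x)\dd s(x)=0,\qquad\lambda\in\Lambda .
\]
Following Hedenmalm and Montes--Rodr\'{\i}guez \cite{HM}, we call
$(\Gamma,\Lambda)$ a Heisenberg uniqueness pair (HUP) if this space is
trivial. For the hyperbola, the parabola and the circle, the integral
solves the Klein--Gordon, Schr\"odinger and Helmholtz equation in
$\lambda$. The problem is thus to decide how many zeros a wave can have.

Sharp answers for discrete $\Lambda$ have centered on the hyperbola and
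crosses in the coordinate axes. The lattice cross with spacings $a,b$
forms a HUP with the full hyperbola exactly when $ab\le1$ \cite{HM}. For
the branch $\Gamma_+=\{(t,1/t):t>0\}$ the critical product is $4$
\cite{CHM}. If the arms are shifted, uniqueness on $\Gamma_+$ persists
for $ab<4$ \cite{GM}, and Wan \cite{Wan} proved that the pre-annihilator
is infinite-dimensional for $ab>4$. These proofs turn the periodicity of
the arms into the dynamics of a Gauss-type map. Shifted crosses are also
treated, by modular methods, in \cite{Hed}.

It was asked in \cite[Section~7(a)]{HM} what happens when the spacings
fluctuate. For the full hyperbola, Radchenko and Ramos \cite{RR} obtained
uniqueness for square-integrable densities when the product of the
largest gaps is below $1$, and nonuniqueness when the product of the
smallest gaps is above $1$. They build on the theory of Fourier
uniqueness pairs in \cite{KNS}. For other curves, there are results on
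unions of whole lines \cite{Lev,Sj,JK}, and sufficient conditions for
power sequences on two or three lines in the case of the parabola
\cite{GR}. We know of no earlier critical density for a general curve,
or for sets that are not arranged on lines. The present paper supplies
one.

\begin{table}[ht]
\caption{Closest results.}
\small
\begin{tabularx}{\textwidth}{@{}llXX@{}}
\toprule
Reference & curve & set & conclusion\\
\midrule
\cite{HM} & hyperbola & lattice cross & critical product $1$\\
\cite{CHM,GM,Wan} & branch & shifted lattice cross & critical product $4$\\
\cite{RR} & hyperbola & cross with bounds on every gap & critical product $1$; uniqueness in $L^2$\\
\cite{GR} & parabola & powers on two or three lines & uniqueness under regularity\\
Present paper & analytic convex & irregular sets on rays; scattered sets & exact criterion; uniqueness under regularity\\
\bottomrule
\end{tabularx}
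\end{table}

Write $\be_\vartheta=(\cos\vartheta,\sin\vartheta)$. Throughout,
$\Gamma=\gamma(I)$ is a real-analytic curve, parametrized by arc length
on an open, possibly unbounded, interval $I$, and
\[
 \gamma'(s)=\be_{\phi(s)},\qquad \kappa(s)=\phi'(s)>0 .
\]
The directions that are nowhere normal to $\Gamma$ form two opposite
closed arcs,
\[
 \Theta_\pm=\{\vartheta:\ \pm\be_\vartheta\cdot\gamma'(s)>0\text{ for all }s\in I\}.
\]

\begin{definition}\label{def:regular}
A locally finite set $\Lambda\subset\R^2$ is \emph{regular}, with
\emph{angular density} $\nu$, in either of the following cases.
\begin{enumerate}[label=(\alph*)]
\item \emph{Ray type.} Here
$\Lambda=\bigcup_{j=1}^n(p_j+A_j\be_{\vartheta_j})$, where $n\ge0$,
$p_j\in\R^2$, the directions $\vartheta_j$ are distinct, and
$A_j\subset[0,\infty)$ satisfies, for some $0<\alpha<1$,
\begin{equation}\label{eq:raydens}
 \#\big(A_j\cap[x,x+x^\alpha)\big)=(D_j+o(1))x^\alpha,\qquad x\to\infty .
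\end{equation}
We put $\nu=\sum_jD_j\delta_{\vartheta_j}$. The directions of $\Lambda$
are the $\vartheta_j$.
\item \emph{Scattered type.} Here
$\Lambda=\{\lambda\in\Lambda^*:\arg\lambda\in\Theta_0\}$, where
$\Theta_0$ is a nondegenerate compact interval. Distinct points of
$\Lambda^*$ satisfy $|\lambda-\lambda'|\ge c|\lambda|^{1/2}$, and
\begin{equation}\label{eq:scatdens}
 \lim_{r\to\infty}\limsup_{R\to\infty}\sup_\vartheta
 \left|\frac{\#\big(\Lambda^*\cap B(R\be_\vartheta,r\sqrt R)\big)}{\pi r^2}-\rho(\vartheta)\right|=0,
\end{equation}
where $\vartheta$ runs over a neighborhood of $\Theta_0$ on which $\rho$
is continuous and positive. We put
$\nu=\rho\mathbf 1_{\Theta_0}\dd\vartheta$. The directions of $\Lambda$
are the points of $\Theta_0$.
\end{enumerate}
\end{definition}

In both cases the disc of radius $R$ contains about $\|\nu\|R$ points of
$\Lambda$. Condition \eqref{eq:raydens} allows unbounded gaps and
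arbitrarily close points, and holds almost surely for a Poisson process.
It also holds if $A_j$ has \emph{uniform density} $D_j$, meaning that
$\#(A_j\cap[x,x+\ell))/\ell\to D_j$ as $\ell\to\infty$, uniformly in
$x\ge0$. Condition \eqref{eq:scatdens} is uniform density at the scale
of the distance between neighboring points.

\begin{definition}\label{def:cover}
A measure $\nu$ on $\Theta_\pm$ \emph{covers} $\Gamma$ if for every
compact interval $K\subset I$ there is a Borel map
$\vartheta:K\to\Theta_\pm$ such that, for all Borel sets $B$,
\[
 \int_{\{s\in K:\,\vartheta(s)\in B\}}|\be_{\vartheta(s)}\cdot\gamma'(s)|\dd s\le2\nu(B).
\]
\end{definition}

For $\nu=\sum D_j\delta_{\vartheta_j}$, this says that every compact
subarc lies in a union of $n$ closed strips, the $j$th perpendicular to
$\be_{\vartheta_j}$ and of width $2D_j$. In general the condition is
decided by a finite recursion or by one ordinary differential equation;
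see Lemma~\ref{lem:chains}.

Let $\cG$ be the space of $f\in C_c^\infty(I)$ that belong to every
Gevrey class: $|f^{(k)}|\le C_\beta^{k+1}(k!)^\beta$ for each $\beta>1$.

\begin{theorem}\label{thm:main}
Let $\Lambda=\Lambda_+\cup\Lambda_-$, where $\Lambda_\pm$ is a regular
set with directions in $\Theta_\pm$ and angular density $\nu_\pm$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If neither $\nu_+$ nor $\nu_-$ covers $\Gamma$, then
$\cA(\Gamma,\Lambda)\cap\cG$ is infinite-dimensional. In particular,
$(\Gamma,\Lambda)$ is not a HUP.
\item If $\nu_+$ or $\nu_-$ covers $\Gamma$, then
$\cA(\Gamma,\Lambda)\cap\cG=\{0\}$.
\item If the covering part in \textup{(ii)} is of ray type with uniform
densities, then $\cA(\Gamma,\Lambda)\cap C_c^\infty(I)=\{0\}$.
\end{enumerate}
\end{theorem}

The constant $4$ of the hyperbola branch now has a geometric meaning.
The strips $0\le x_1\le2/a$ and $0\le x_2\le2/b$ cover $\Gamma_+$
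exactly when $ab\le4$.

\begin{corollary}\label{cor:cross}
Let $A,B\subset\R$ be locally finite. Suppose that $(\pm A)\cap[0,\infty)$
and $(\pm B)\cap[0,\infty)$ satisfy \eqref{eq:raydens} with densities
$D_A^\pm$ and $D_B^\pm$. Put $\Lambda=(A\times\{0\})\cup(\{0\}\times B)$.
Then $\cA(\Gamma_+,\Lambda)\cap\cG$ is infinite-dimensional if
\[
 \max(D_A^+D_B^-,\ D_A^-D_B^+)<\tfrac14,
\]
and is trivial otherwise.
\end{corollary}

For shifted lattices this contains the infinite-dimensionality theorems
of \cite{CHM,Wan}, now with smooth, compactly supported densities. By
\cite{GM}, the constant $1/4$ cannot be increased even if all integrable
densities are admitted. The next statement illustrates the scattered
case.

\begin{corollary}\label{cor:squares}
For $a,b>0$ and $T>1$, let
$\Lambda_T=\{(am^2,-bn^2):m,n\in\N,\ T^{-1}\le m/n\le T\}$. If
$ab\le1/4$, then every bounded open arc $\Gamma\subset\Gamma_+$ has
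$\cA(\Gamma,\Lambda_T)\cap\cG=\{0\}$ for large $T$. If $ab>1/4$, there is
one bounded arc for which this space is infinite-dimensional for all $T$.
\end{corollary}

\begin{remark}
Part (i) concerns the original HUP problem, and passes to subsets of
$\Lambda$. Parts (ii) and (iii) pass to supersets, but they assume
smoothness and compact support. We make no uniqueness claim for merely
integrable densities. Normal directions have to be excluded. If $\be$ is
normal to $\Gamma$ at a point, then densities on an arbitrarily short
arc around that point can annihilate the whole line $\R\be$, by
cancellation between the two sides.
\end{remark}

Both halves of the proof use a weight adapted to the covering. On rays,
the weight makes the interaction between two rays a gain of regularity.
Nonuniqueness then follows from a Fredholm equation driven by a free
datum, as in \cite{CHM,Wan}. Uniqueness follows from a bootstrap to
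analyticity, a strategy used in \cite{KNS}, together with Beurling's
method for sampling inequalities \cite{Beu}. For scattered sets the main
new point is that, near a distant point and relative to the weight, the
Fourier transform behaves like an entire function of \emph{one} complex
variable. The covering condition becomes the critical density of a Fock
space \cite{Lyu,Seip,SW}. We also use Dyn'kin's pseudoanalytic
extensions \cite{Dyn72,Dyn93} and a weighted Cauchy kernel of the kind
introduced in \cite{BA}. The notion of angular density and the
separation in Definition~\ref{def:regular}(b) come from Levin's theory of
entire functions \cite{Levin}.

The paper is organized as follows.
\begin{enumerate}
\item Section~2 describes coverings by chains and reduces nonuniqueness
to the construction of a parametrix.
\item Section~3 treats sets of ray type.
\item Section~4 develops the local Fock model.
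\item Section~5 treats scattered sets and completes the proofs.
\end{enumerate}

\section{Coverings and parametrices}

We replace $\Gamma$ by $\pi\Gamma$ and write
\[
 \cF f(\xi)=\int_Ie^{i\xi\cdot\gamma(s)}f(s)\dd s,\qquad
 \widehat g(\tau)=\int_\R e^{i\tau x}g(x)\dd x .
\]
The bound $2\nu(B)$ in Definition~\ref{def:cover} becomes $2\pi\nu(B)$.
Since $\overline{\cF f(\xi)}=\cF\bar f(-\bar\xi)$, statements about
$\Lambda_+$ imply the corresponding ones about $\Lambda_-$. Positive
constants $C,c$ may change from line to line. We put
$\langle x\rangle=1+|x|$ and
\[
 \omega(t)=\frac{|t|}{\log^3(e^5+|t|)},\qquad
 \omega_*(t)=\frac{|t|}{\log^2(e^5+|t|)} .
\]
Both are increasing and concave in $|t|$, hence subadditive.

\subsection{Cutoff functions}

We recall the standard descriptions of $\cG$. A function
$f\in C_c^\infty(I)$ belongs to $\cG$ if and only if
$\widehat f(\tau)=O(e^{-|\tau|^\beta})$ for every $\beta<1$. Equivalently
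\cite{Dyn93}, for every $p>0$ it has a $C^1$ extension $\tilde f$ to $\C$
with
\begin{equation}\label{eq:dynkin}
 |\bar\partial\tilde f(x+iy)|\le C\exp(-|y|^{-p}).
\end{equation}
The class is stable under products, multiplication by analytic
functions, and analytic changes of variable.

\begin{lemma}\label{lem:cutoff}
Let $K\subset\intr K'$ be compact intervals. There is
$\chi\in C_c^\infty(\C)$, supported in an arbitrarily thin rectangle over
$K'$, nonnegative on $\R$, and equal to $1$ near $K$, such that
\[
 |\bar\partial\chi(x+iy)|\le C\exp\big(-e^{c|y|^{-1/2}}\big).
\]
\end{lemma}

\begin{proof}
Take a smooth $\psi$ supported in $[-1,1]$ and equal to $1$ on
$[-\frac12,\frac12]$. Put $\chi_0(z)=\exp(-e^{1/z})\psi(y/x^2)$ for
$0<x<1$, and $\chi_0=0$ for $x\le0$. On its support,
$|\Im(1/z)|\le1$ and $\Re(1/z)\ge1/(2x)$, so the exponential factor has
modulus at most $\exp(-\frac12e^{1/(2x)})$. Since $\bar\partial\chi_0$ is
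supported where $x^2\le2|y|$, it obeys the required bound. Near the real
axis, $\chi_0(z)/(\chi_0(z)+\chi_0(\delta-z))$ is a step function with
the same property. Multiply two such steps and a cutoff in $y$.
\end{proof}

We call $\chi$ a \emph{cutoff}. Its restriction to $\R$ lies in $\cG$ if
$K'\subset I$. Multiplying by a cutoff, we may assume that $\tilde f$ in
\eqref{eq:dynkin} is supported close to the convex hull of $\supp f$.

Consider $\xi\in\C^2$ with $|\Im\xi|\le C$ and
$\pm\Re\xi\cdot\gamma'\ge c|\xi|-C$ on $K'$. Then
$|e^{i\xi\cdot\gamma(x\pm iy)}|\le Ce^{-c|\xi|y}$ for small $y>0$.
Moreover, $e^{c|y|^{-1/2}}+t|y|\ge c'\omega_*(t)$. The Cauchy--Green
formula in the appropriate half-plane therefore gives, for $b$ analytic
on $K'$,
\begin{equation}\label{eq:nonstat}
 |\cF(\chi b)(\xi)|\le Ce^{-c\omega_*(\xi)} .
\end{equation}
In the same way, uniformly for $z$ near $K$ with $\Im z>0$,
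\begin{equation}\label{eq:pole}
 \cF\Big(\frac{\chi}{2\pi i(\,\cdot-z)}\Big)(\xi)=O(e^{-c\omega_*(\xi)})+
 \begin{cases}e^{i\xi\cdot\gamma(z)}&\text{for the sign }+,\\0&\text{for the sign }-.\end{cases}
\end{equation}

\subsection{Chains}

Let $\Lambda_+$ be of ray type, with $\vartheta_1>\dots>\vartheta_n$. A
\emph{chain} is a sequence $s_0<\dots<s_m$ in $I$, where $m\le n$. Its
range is $[s_0,s_m]$, and its widths are
\[
 w_j=\be_{\vartheta_j}\cdot(\gamma(s_j)-\gamma(s_{j-1})).
\]
It is \emph{wide} if $m=n$ and all $w_j>2\pi D_j$. It is \emph{narrow} if
all $w_j<2\pi D_j$; in forming narrow chains we first discard the rays
with $D_j=0$.

Given a chain, choose $r_j>0$ so that the functions
$\varphi_j=r_j\be_{\vartheta_j}\cdot\gamma$ satisfy
$\varphi_j'(s_j)=\varphi_{j+1}'(s_j)$ for $1\le j<m$. The quotient
$\varphi_j'/\varphi_{j+1}'$ is a positive multiple of
$\cos(\phi-\vartheta_j)/\cos(\phi-\vartheta_{j+1})$, which is strictly
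increasing. Consequently,
\begin{equation}\label{eq:roof}
 \varphi_j'<\varphi_l'\ \text{ on }(s_{j-1},s_j)\ \text{ for }l\ne j,\qquad
 \varphi_j'>\min_l\varphi_l'\ \text{ on }[s_0,s_m]\setminus[s_{j-1},s_j].
\end{equation}

Now let $\Lambda_+$ be scattered. A \emph{chain} is a smooth map
$s:\Theta\to I$ on a compact interval, such that $s'<0$ and
$\psi(\vartheta)=\phi(s(\vartheta))-\vartheta$ lies in $(-\pi/2,\pi/2)$.
Its width is
\[
 w(\vartheta)=|s'(\vartheta)|\cos\psi(\vartheta).
\]
It is \emph{narrow} if $\Theta\subset\intr\Theta_0$ and $w<2\pi\rho$. It
is \emph{wide} if $\Theta_0\subset\intr\Theta$, \eqref{eq:scatdens} holds
on $\Theta$, and $w>2\pi\rho$.

Given a chain, choose $h>0$ with $h'/h=\tan\psi$, and put
$N(R\be_\vartheta)=Rh(\vartheta)$. With
$\be_\vartheta^\perp=\be_{\vartheta+\pi/2}$, differentiation gives
\begin{equation}\label{eq:gauge}
 \nabla N=\frac h{\cos\psi}\gamma'(s(\vartheta)),\qquad
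 \nabla^2N=-\frac{h\kappa|s'|}{R\cos^2\psi}\,\be_\vartheta^\perp\otimes\be_\vartheta^\perp .
\end{equation}
The sector over $\Theta$ is convex, because $\psi'<-1$ forces
$|\Theta|<\pi$. The function $N$ is concave on it.

\begin{lemma}\label{lem:chains}
If $\nu_+$ covers $\Gamma$, then every compact interval $K\subset I$ lies
in the interior of the range of a narrow chain. Otherwise there is a
wide chain.
\end{lemma}

\begin{proof}
Start at a point of $I$ to the left of $K$. Solve successively the
equations $w_j=2\pi D_j$, or solve the differential equation
$w=2\pi\rho$ with $\vartheta$ decreasing from $\max\Theta_0$. This
\emph{exact chain} either passes the right endpoint of $K$, or uses up
all directions without doing so. In the first case a slight decrease of
the densities gives a narrow chain over $K$. In the second a slight
increase gives a wide chain. We may take the perturbed $\rho$ to be
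smooth. A narrow chain provides the map required in
Definition~\ref{def:cover}. It remains to show that a wide chain rules
out covering.

Let $K$ be the range of a wide chain. Put $r(\vartheta_j)=r_j$, or
$r(\vartheta)=1/h(\vartheta)$, and let $\mu(s)$ be the minimum of
$r(\vartheta)\be_\vartheta\cdot\gamma'(s)$ over the directions of the
chain. The minimum is attained at the direction that the chain attaches
to $s$. For rays this is \eqref{eq:roof}. In the scattered case it
follows from \eqref{eq:gauge} and the inequality
$N(\xi')\le\xi'\cdot\nabla N(\xi)$. Thus $\int_K\mu\dd s$ equals
$\sum r_jw_j$ or $\int rw\dd\vartheta$, and exceeds $2\pi\int r\dd\nu_+$.
A map as in Definition~\ref{def:cover} would give
\[
 \int_K\mu\dd s\le\int_Kr(\vartheta(s))\,\be_{\vartheta(s)}\cdot\gamma'(s)\dd s\le2\pi\int r\dd\nu_+ .\qedhere
\]
\end{proof}

A narrow chain on rays exhibits a covering by strips. Conversely, strips
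give the map in Definition~\ref{def:cover}, since each projection is
monotone. This justifies the description by strips in the introduction.

\subsection{The Fredholm reduction}

Consider a bounded family in $L^1(I)$ with supports in a fixed compact
set. Call it \emph{negligible on $\Theta_\pm$} if
$|\cF g(\xi)|\le Ce^{-c\omega_*(\xi)}$, uniformly over the family, on
every subset of $\C^2$ at bounded distance from the cone over
$\Theta_\pm$.

\begin{definition}
A \emph{parametrix} for $\Lambda_+$ consists of a Banach space $X$ and
linear maps $\cE,\cD,T$ with the following properties.
\begin{enumerate}[label=(P\arabic*)]
\item $\cE:X\to\cG$ sends the unit ball to a family negligible on $\Theta_-$.
\item $\cD$ sends families negligible on $\Theta_+$ to relatively compact
subsets of $X$.
\item $T:X\to X$ is compact, and $d+Td+\cD g=0$ implies that
$\cF(\cE d+g)=0$ on $\Lambda_+$.
\end{enumerate}
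For $\Lambda_-$ the signs are reversed. For an empty set we take $X=\{0\}$.
\end{definition}

\begin{proposition}\label{prop:fredholm}
If both $\Lambda_+$ and $\Lambda_-$ have parametrices, then
$\cA(\Gamma,\Lambda)\cap\cG$ is infinite-dimensional.
\end{proposition}

\begin{proof}
Choose a nonzero cutoff $\chi$ in $I$ whose support avoids the compact
set carrying the ranges of $\cE_\pm$. Let $v=\chi P$, where $P$ is a
polynomial. By \eqref{eq:nonstat}, $v$ is negligible on both arcs. In the
equation
\[
 \begin{pmatrix}d_+\\d_-\end{pmatrix}
 +\begin{pmatrix}T_+&\cD_+\cE_-\\ \cD_-\cE_+&T_-\end{pmatrix}
 \begin{pmatrix}d_+\\d_-\end{pmatrix}
 =-\begin{pmatrix}\cD_+v\\ \cD_-v\end{pmatrix}
\]
the matrix operator is compact. The equation is therefore solvable for
all $P$ in a subspace of finite codimension. By (P3),
$v+\cE_+d_++\cE_-d_-$ belongs to $\cA(\Gamma,\Lambda)\cap\cG$. It equals
$v$ on $\supp\chi$.
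\end{proof}

\section{Sets of ray type}

Fix a chain and put $\theta_j=r_j\be_{\vartheta_j}$, so that
$\varphi_j=\theta_j\cdot\gamma$. Rescale $A_j$ and $D_j$ so that the rays
of $\Lambda_+$ are $p_j+A_j\theta_j$. After moving $p_j$ along its line,
we may assume that $A_j\subset[2,\infty)$. Condition \eqref{eq:raydens}
persists if $\alpha$ is slightly increased. The chain is now narrow or
wide according as the lengths $\varphi_j(s_j)-\varphi_j(s_{j-1})$ are all
below or all above $2\pi D_j$.

\subsection{The parametrix}

Let $\Pi=\{\Re\tau\ge-1,\ |\Im\tau|\le1\}$. Let $X_0$ be the space of
functions continuous on $\Pi$ and holomorphic inside, with finite norm
$\|u\|=\sup_\Pi|u|e^{\omega}$.

\begin{lemma}\label{lem:interp}
Let $A\subset[2,\infty)$ satisfy \eqref{eq:raydens} with density $D$, and
let $J$ be a compact interval with $|J|>2\pi D$. There is a linear map
$u\mapsto g_u$ from $X_0$ to the continuous functions supported in $J$,
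such that $\widehat{g_u}=u$ on $A$ and, for every $\varepsilon>0$,
\[
 |\widehat{g_u}(\tau)|\le C_\varepsilon\|u\|e^{-(1-\varepsilon)\omega(\tau)}\quad(\tau\ge0),\qquad
 |\widehat{g_u}(\tau)|\le C\|u\|e^{-c\omega_*(\tau)}\quad(\tau\le0).
\]
\end{lemma}

\begin{proof}
Choose $D<d<|J|/(2\pi)$. By \eqref{eq:raydens},
$\#(A\cap[x,y])\le d(y-x)+Cy^\alpha$. Add points, with repetitions
allowed, whenever the counting function falls below
$\lfloor d(t-2)\rfloor$. This gives a sequence $(a_k)$ in $[2,\infty)$
with counting function $n(t)=dt+O(t^\alpha)$. Put
$S(\tau)=\prod_k(1-\tau^2/a_k^2)$ and fix $\alpha<\beta<1$. For
$|\Im\tau|\ge1$, integration by parts gives
\[
 \log|S(\tau)|-\pi d|\Im\tau|
 =-\int_0^\infty(n(t)-d\,t)\Re\frac{2\tau^2}{t(t^2-\tau^2)}\dd t=O(|\tau|^\beta).
\]
Since $|S(x+iy)|$ increases with $|y|$, the upper bound holds in the
whole plane, up to a constant. The lower bound holds on all of
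$\partial\Pi$, as $S$ has no zeros on its left side.

Let $\chi$ be a multiple of a cutoff, with integral one, supported very
close to the midpoint of $J$. Define the entire function
\[
 U(\tau)=\frac1{2\pi i}\int_{\partial\Pi}u(\sigma)\,
 \frac{S(\sigma)-S(\tau)}{S(\sigma)(\sigma-\tau)}\,\widehat\chi(\tau-\sigma)\dd\sigma .
\]
Cauchy's formula gives $U=u$ on $A$. As in \eqref{eq:nonstat},
$|\widehat\chi|\le Ce^{-c\omega_*}$ on $|\Im\tau|\le1$. Hence, for real
$\tau$,
\[
 |U(\tau)|\le C\|u\|\int_{\partial\Pi}
 \exp\big(-\omega(\sigma)+C|\sigma|^\beta+C|\tau|^\beta-c\omega_*(\tau-\sigma)\big)|\mathrm d\sigma| .
\]
The first estimate follows from subadditivity and
$t^\beta=o(\omega(t))$, $\omega=o(\omega_*)$. The second follows from
$|\tau-\sigma|\ge|\tau|-1$ for $\tau\le0$. By the growth of $S$ and the
Paley--Wiener theorem, $U=\widehat{g_u}$, with $g_u$ supported in
$\supp\chi+[-\pi d,\pi d]\subset J$.
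\end{proof}

\begin{proposition}\label{prop:raypar}
A set $\Lambda_+$ of ray type with a wide chain has a parametrix.
\end{proposition}

\begin{proof}
Choose compact intervals $E_l\subset(s_{l-1},s_l)$ with
$|\varphi_l(E_l)|>2\pi D_l$. Let $\chi_l$ be cutoffs equal to $1$ on
$E_l$ and supported over compact subintervals of $(s_{l-1},s_l)$. By
\eqref{eq:roof}, there is $\delta>0$ such that
$\varphi_j'\ge(1+2\delta)\varphi_l'$ on these subintervals for $j\ne l$.

Let $X=X_0^n$. For $d\in X$, apply Lemma~\ref{lem:interp} to $d_l$, $A_l$
and $\varphi_l(E_l)$, obtaining $g_l$. Put
$f_l=e^{-ip_l\cdot\gamma}\varphi_l'\,(g_l\circ\varphi_l)\in\cG$, and define
\[
 \cE d=\sum_lf_l,\qquad(\cD g)_j(\sigma)=\cF g(p_j+\sigma\theta_j),\qquad
 (Td)_j(\sigma)=\sum_{l\ne j}\cF f_l(p_j+\sigma\theta_j).
\]
Since $\cF f_l(p_l+\tau\theta_l)=\widehat{g_l}(\tau)=d_l(\tau)$ on $A_l$,
the implication in (P3) holds. By Montel's theorem, a locally bounded
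family of entire functions that is uniformly $o(e^{-\omega})$ on $\Pi$ is
relatively compact in $X_0$. This proves (P2).

Fourier inversion gives
\begin{equation}\label{eq:inversion}
 \cF f_l(\xi)=\frac1{2\pi}\int_\R\widehat{g_l}(\tau)\,
 \cF(\chi_l\varphi_l')(\xi-p_l-\tau\theta_l)\dd\tau .
\end{equation}
Take $\xi=p_j+\sigma\theta_j$, with $j\ne l$ and $\sigma\in\Pi$. For
$\tau\le(1+\delta)\Re\sigma$ we have
$\Re\sigma\,\varphi_j'-\tau\varphi_l'\ge c(|\sigma|+|\tau|)-C$ on the
support of $\chi_l$, so \eqref{eq:nonstat} applies. For the remaining
$\tau$, use the first estimate of Lemma~\ref{lem:interp}. Together they
give
\[
 |(Td)_j(\sigma)|\le C\|d\|e^{-(1+\delta/2)\omega(\sigma)} .
\]
Thus $T$ is compact. Finally, let $\xi$ be at bounded distance from the
cone over $\Theta_-$. For small $c$, \eqref{eq:nonstat} applies in
\eqref{eq:inversion} when $\tau\ge-c|\xi|$. The second estimate of
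Lemma~\ref{lem:interp} applies when $\tau\le-c|\xi|$. This proves (P1).
\end{proof}

\subsection{Uniqueness}

We need a sampling inequality whose constant grows at most exponentially
in the size of the gaps.

\begin{lemma}\label{lem:sampling}
Let $J$ be a compact interval and let $d>|J|/(2\pi)$. There is $C$ with
the following property. Let $\ell\ge1$, $C\ell\le r\le\infty$,
$\langle x\rangle^{C\ell}G\in L^2$, and $v=\widehat G$. If every
half-open interval of length $\ell$ in $(-\infty,2r)$ contains at least
$d\ell$ zeros of $v$, then
\[
 \|v\|_2\le e^{C\ell}\|\langle x\rangle^{C\ell}G\|_{L^2(\R\setminus J)}
 +C\sup_{\tau>r}\tau|v(\tau)| .
\]
The last term is omitted if $r=\infty$.
\end{lemma}

\begin{proof}
We may center $J$ at $0$. Let $v_1,v_2$ be the transforms of
$G\mathbf 1_J$ and $G\mathbf 1_{\R\setminus J}$. Fix a Schwartz function
$\Phi$ with $\Phi(0)=1$ and very small spectrum. For $\tau_0\in\R$, put
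$h_i=v_i\Phi(\cdot-\tau_0)$. Then $h_1$ has exponential type at most some
fixed $b<\pi d$. For a large integer $L$, set
\[
 p=2L\lceil d\ell\rceil,\qquad M=\sup_\R|h_1|,\qquad
 \varepsilon=e^{2L\ell}\max_{j\le p}\sup_\R|h_2^{(j)}| .
\]
Let $\tau\le r$. Choose $\lceil d\ell\rceil$ zeros of $v$ in each of the
$2L$ intervals of length $\ell$ that partition
$[\tau-L\ell,\tau+L\ell)$. Let $P$ be the polynomial of degree below $p$
interpolating $h_2$ at these points. Newton's formula gives
$|P|\le\varepsilon$ on the complex disc $B(\tau,L\ell)$. The function
$h_1+P$ vanishes at the chosen points, so Jensen's formula yields
\[
 |(h_1+P)(\tau)|\le(M+\varepsilon)\,e^{2bL\ell/\pi}\,(L!/L^L)^{2d\ell}\le\tfrac12(M+\varepsilon)
\]
if $L=L(b,d)$ is large. For $\tau>r$, use
$h_1=v\Phi(\cdot-\tau_0)-h_2$. We conclude that
\[
 |v(\tau_0)|\le M+\varepsilon\le4\varepsilon+\sup_{\tau>r}|v(\tau)\Phi(\tau-\tau_0)|
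 \le4\varepsilon+C\langle\tau_0\rangle^{-1}\sup_{\tau>r}\tau|v(\tau)| .
\]
Now square and integrate in $\tau_0$. The Sobolev inequality bounds
$\sup|h_2^{(j)}|$ by the $L^2$ norms of $h_2^{(j)}$ and $h_2^{(j+1)}$.
By Plancherel's theorem,
$\int\|h_2^{(j)}\|_2^2\dd\tau_0\le
C^{j+1}\|\langle x\rangle^jG\|_{L^2(\R\setminus J)}^2$.
\end{proof}

\begin{proposition}\label{prop:rayuniq}
Let $\Lambda_+$ be of ray type, and let $f\in\cG$ be supported in the
interior of the range of a narrow chain. If $\cF f=0$ on $\Lambda_+$,
then $f=0$. If the densities are uniform, $f\in C_c^\infty$ suffices.
\end{proposition}

\begin{proof}
For $j\le m$, put $u_j(\tau)=\cF f(p_j+\tau\theta_j)$ and
\[
 G_j(x)=\int\frac{e^{ip_j\cdot\gamma(s)}f(s)}{\varphi_j(s)-x}\dd s
 =-i\int_0^\infty u_j(\tau)e^{-i\tau x}\dd\tau,\qquad\Im x<0 .
\]
These functions are smooth up to the real axis. Comparing the poles of
the kernels gives, near $\varphi_j([s_0,s_m])$,
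\begin{equation}\label{eq:transition}
 G_j=b_{jl}\,(G_l\circ\psi_{jl})+h_{jl},\qquad\psi_{jl}=\varphi_l\circ\varphi_j^{-1},
\end{equation}
where $b_{jl}$ and $h_{jl}$ are holomorphic across the real axis.

Let $J_j$ be a compact interval with $|J_j|<2\pi D_j$ containing
$\varphi_j([s_{j-1},s_j])$ in its interior. By \eqref{eq:roof}, there is
$\varkappa<1$ such that each $x\in\varphi_j([s_0,s_m])\setminus J_j$ has
an index $l$ with $0<\psi_{jl}'(x)\le\varkappa^2$. For a large constant
$Q$, the map $\psi_{jl}$ then sends $B(x,1/(\varkappa Q))$ into
$B(\psi_{jl}(x),1/Q)$. Replace $G_l$ in \eqref{eq:transition} by its
Taylor polynomial of degree $k$ at $\psi_{jl}(x)$. This does not change
the $k$th derivative at $x$, and Cauchy's estimate gives
\[
 |G_j^{(k)}(x)|\le Ck!(\varkappa Q)^k
 \Big(1+\sum_{i\le k}\frac{|G_l^{(i)}(\psi_{jl}(x))|}{i!\,Q^i}\Big).
\]
Outside $\varphi_j([s_0,s_m])$, the Cauchy integral gives
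$|G_j^{(k)}(x)|\le Ck!(\varkappa Q/\langle x\rangle)^{k+1}$, again if $Q$
is large.

Apply Lemma~\ref{lem:sampling} to $G_j^{(k)}$, whose transform is a
unimodular multiple of $2\pi\tau^ku_j(\tau)\mathbf 1_{\tau>0}$. Take
$|J_j|/(2\pi)<d<D_j$. For uniform densities we may use a fixed $\ell$ and
$r=\infty$. In general, choose $\alpha<\alpha'<\beta<1$, and take
$r=k^{1/\beta}$ and $\ell=r^{\alpha'}=o(k)$. For large $k$ the hypothesis
on zeros follows from \eqref{eq:raydens}. Also
\[
 \sup_{\tau>r}\tau^{k+1}|u_j(\tau)|\le\sup_{\tau>1}\tau^{\tau^\beta+1}|u_j(\tau)|\le C,
\]
because $f\in\cG$. In either case the finite numbers
$c_k=\max_j\|G_j^{(k)}\|_2/(k!\,Q^k)$ satisfy
\[
 c_k\le e^{o(k)}\varkappa^k\Big(1+\sum_{i\le k}c_i\Big).
\]
The coefficients $e^{o(k)}\varkappa^k$ are summable, so $(c_k)$ is
bounded. Hence $\int_0^\infty|u_1|^2e^{c\tau}\dd\tau<\infty$ for some
$c>0$, and $\int\log|u_1|/(1+\tau^2)\dd\tau=-\infty$. Since $u_1$ is the
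Fourier transform of a compactly supported function, it vanishes
identically. As $\varphi_1$ is injective, $f=0$.
\end{proof}

\section{A local Fock model}

Let $\Lambda_+$ be scattered, and fix a narrow or wide chain
$s:\Theta\to I$, with the function $N$ of \eqref{eq:gauge}.

\subsection{The weight}

Put $\Omega(t)=\int_{20}^t\Omega'$, where either
\begin{equation}\label{eq:weights}
 \Omega'(t)=\frac1{\log^3t}\qquad\text{or}\qquad
 \Omega'(t)=\frac{t^{-a}}{\log t\,\log\log t},\quad0<a\le10^{-4}.
\end{equation}
The first choice will be used for nonuniqueness, and the second for
uniqueness. Constants and $o(1)$ terms are independent of $a$. For large
$t$,
\[
 t^{-0.001}\le\frac{\Omega'}{\log t}\le-t\Omega''\le C\Omega',\qquad
 |\Omega'''|\le Ct^{-2},\qquad\Omega\le Ct\Omega',\qquad\Omega'\log t=o(1).
\]
For a large constant $N_0$, define the concave function $W=\Omega\circ N$
on the convex set
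\[
 \Sigma=\{\xi:\arg\xi\in\Theta,\ N(\xi)\ge N_0\}.
\]
By \eqref{eq:gauge}, $\nabla W(\xi)=\epsilon\gamma'(s(\vartheta))$, where
$\vartheta=\arg\xi$ and
$\epsilon=\Omega'(N)h/\cos\psi\asymp\Omega'(|\xi|)$.

At $\epsilon=0$, the map
$(x,v)\mapsto\epsilon^{-1}\Im\gamma(x+i\epsilon v)$ equals $v\gamma'(x)$.
It is locally invertible near $v=1$, since $\kappa>0$. The implicit
function theorem gives a point $z(\xi)$, depending smoothly on
$(\vartheta,\epsilon)$, such that
\begin{equation}\label{eq:z}
 \Im\gamma(z(\xi))=\nabla W(\xi),\qquad
 z(\xi)=s(\vartheta)+i\epsilon+O(\epsilon^2),\qquad|\nabla z|\le C/|\xi| .
\end{equation}
For $\xi,\xi'\in\Sigma$, put
$E(\xi',\xi)=W(\xi)+(\xi'-\xi)\cdot\nabla W(\xi)-W(\xi')$. Then
\begin{equation}\label{eq:kernel}
 \big|e^{i(\xi'-\xi)\cdot\gamma(z(\xi))}\big|=e^{W(\xi)-W(\xi')-E(\xi',\xi)} .
\end{equation}
Since
$\nabla^2W=\Omega'\nabla^2N+\Omega''\nabla N\otimes\nabla N$, we have,
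with $t=|\xi|+|\xi'|$,
\begin{equation}\label{eq:Elower}
 E(\xi',\xi)\ge c\frac{\Omega'(t)}{t\log t}|\xi'-\xi|^2\ge c\,t^{-1.001}|\xi'-\xi|^2 .
\end{equation}

\subsection{The complex coordinate}

Fix $\xi_0=R\be$, where $\be=\be_\vartheta$, the angle $\vartheta$ lies
in a fixed compact subset of $\intr\Theta$, and $R$ is large. Put
$z_0=z(\xi_0)$, and use $k=\be\cdot(\gamma(z)-\gamma(z_0))$ as a
holomorphic coordinate near $z_0$. For $\eta=\eta_1\be+\eta_2\be^\perp$,
\begin{equation}\label{eq:phase}
 \eta\cdot(\gamma(z)-\gamma(z_0))=\zeta(\eta)k+\eta_2k^2g(k),\qquad
 \zeta(\eta)=\eta_1+\sigma\eta_2 .
\end{equation}
Here $g$ is holomorphic and bounded on a fixed disc, and
$\sigma=\tan(\phi(z_0)-\vartheta)$. By \eqref{eq:z},
\[
 \sigma=\tan\psi+O(\epsilon),\qquad\Im\sigma=(1+o(1))\epsilon\kappa/\cos^2\psi .
\]
Thus $\eta\mapsto\zeta(\eta)$ identifies $\R^2$ with $\C$, and
$c\epsilon|\eta|\le|\zeta(\eta)|\le C|\eta|$. We write $y=\Im\zeta$.

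Define $A$ by
$4A(\Im\sigma)^2=-\Omega'(N)\,\partial_{\eta_2}^2N(\xi_0)$. By
\eqref{eq:gauge},
\begin{equation}\label{eq:A}
 4A\Im\sigma=(1+o(1))\,w(\vartheta)/R,\qquad A\asymp(\epsilon R)^{-1}.
\end{equation}
We have $|\nabla N\cdot\eta|\le C|\zeta|$ and $\nabla^3W=O(R^{-2})$.
Taylor's formula therefore gives
\begin{equation}\label{eq:Elocal}
 2Ay^2-1\le E(\xi_0+\eta,\xi_0)\le2Ay^2+C\epsilon^2A|\zeta|^2+1,\qquad|\eta|\le R^{0.6}.
\end{equation}

Put $L=R^{0.502}$. Then $R^{0.004}\le AL^2\le CR^{0.005}$, and
$|\zeta(\eta)|\le5L$ implies $|\eta|\le R^{0.51}$. Let $Z$ be the set of
points $\zeta(\lambda-\xi_0)$, $\lambda\in\Lambda^*$, of modulus at most
$5L$. They are at least $cR^{0.499}$ apart. The preimage under $\zeta$ of
a disc $\Delta$ of radius $r$ is an ellipse of area $|\Delta|/\Im\sigma$
and inradius at least $cr$. Averaging \eqref{eq:scatdens} over centers
and using \eqref{eq:A}, we obtain
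\begin{equation}\label{eq:count}
 \#(Z\cap\Delta)=(\fd+o(1))\frac{2A}\pi|\Delta|,\qquad
 \fd=\frac{2\pi\rho(\vartheta)}{w(\vartheta)},
\end{equation}
for discs $\Delta\subset B(0,5L)$ whose radius is at least a fixed
multiple of $L$. For every $r\ge R^{1/2}$, separation gives
$\#(Z\cap\Delta)\le CAr^2$. The number $2A/\pi$ is the critical density
for the Fock weight $e^{-A|\zeta|^2}$. Narrow chains have $\fd\ge1+c$,
and wide chains have $\fd\le1-c$.

\subsection{Transfer of zeros}

For an entire function $F$, write
$F^*(\zeta)=\max_{|\zeta'-\zeta|\le R^{0.4}}|F(\zeta')|$. For a complex
measure $\fm$ on $\{|k|\le CR^{-0.45}\}$, put
\begin{equation}\label{eq:FV}
 F(\zeta)=\int e^{i\zeta k}\dd\fm,\qquad
 V(\eta)=\int e^{i\eta\cdot(\gamma(z)-\gamma(z_0))}\dd\fm .
\end{equation}
For $|\eta|\le R^{0.6}$, the two integrands differ by a factor $1+o(1)$.
We need a much more accurate comparison.

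\begin{lemma}\label{lem:transfer}
For $|\eta|\le R^{0.6}$ and $\zeta=\zeta(\eta)$,
\[
 |V(\eta)-F(\zeta)|\le\tfrac1{10}F^*(\zeta)+e^{-R^{0.05}}\int|e^{i\zeta k}|\dd|\fm| .
\]
\end{lemma}

\begin{proof}
Write $e^{i\eta_2k^2g(k)}=1+\sum_{j\ge2}c_jk^j$. This function is bounded
on $|k|\le R^{-0.3}$, so $|c_j|\le CR^{0.3j}$. On the support of $\fm$,
the terms with $j>R^{0.05}$ sum to at most $e^{-R^{0.05}}$. Each
remaining term contributes
\[
 |c_jF^{(j)}(\zeta)|\le C(R^{0.3}jR^{-0.4})^jF^*(\zeta)\le CR^{-0.05j}F^*(\zeta).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:zero}
Let $F$ be entire, with $|F|\le e^{R^{0.01}}$ on $B(0,5L)$ and
$\max_{|\zeta|\le L}|F|\ge e^{-R^{0.01}}$. If $|\zeta_1|\le L$ and
\[
 |F(\zeta_1)|\le\tfrac1{10}F^*(\zeta_1)+e^{-R^{0.04}},
\]
then $F$ has a zero within $R^{0.45}$ of $\zeta_1$.
\end{lemma}

\begin{proof}
The three-circles theorem about $\zeta_1$, with radii $R^{0.4}$, $2L$ and
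$4L$, gives $F^*(\zeta_1)\ge\exp(-CR^{0.01}\log R)$. Suppose there is no
zero. Then $R^{0.01}-\log|F|$ is nonnegative and harmonic on
$B(\zeta_1,R^{0.45})$, and is at most $R^{0.02}$ at some point within
$R^{0.4}$ of $\zeta_1$. By Harnack's inequality, its oscillation on
$B(\zeta_1,R^{0.4})$ is $O(R^{-0.03})$. Hence
$|F(\zeta_1)|\ge F^*(\zeta_1)/2$, which contradicts the hypothesis.
\end{proof}

\section{Scattered sets}

\subsection{Uniqueness}

\begin{proposition}\label{prop:scatuniq}
Let $\Lambda_+$ be scattered, and let $f\in\cG$ be supported in the
interior of the range of a narrow chain. If $\cF f=0$ on $\Lambda_+$,
then $f=0$.
\end{proposition}

\begin{proof}
Assume $\|f\|_1\le1$, and use the second weight in \eqref{eq:weights}.
Choose compact intervals $\Theta_1\subset\intr\Theta_2$ and
$\Theta_2\subset\intr\Theta$, with $\supp f\subset s(\intr\Theta_1)$. Let
$\Sigma_1,\Sigma_2$ be the corresponding parts of $\Sigma$. Fix an open
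rectangle $\mathcal U\supset s(\Theta)$ such that $\gamma$ is holomorphic
near its closure. Taking $N_0$ large, we may assume that $z(\Sigma)$
stays in a fixed compact subset of $\mathcal U$. Put
\[
 M(\xi)=\sup_{\|q\|_{H^\infty(\mathcal U)}\le1}|\cF(qf)(\xi)|,\qquad
 \sM=1+\sup_{\Sigma_2}Me^W .
\]
By \eqref{eq:dynkin} and the Cauchy--Green formula,
$M(\xi)=O(e^{-|\xi|^\beta})$ on $\Sigma$ for every $\beta<1$. Thus
$\sM<\infty$ for each $a>0$. We shall bound $\sM$ independently of $a$.

\smallskip
\emph{Step 1: a representation formula.} For $\Im z>0$, define
\[
 H(\xi,z)=\frac1{2\pi i}\int f(s)\,\frac{e^{i\xi\cdot(\gamma(s)-\gamma(z))}}{s-z}\dd s .
\]
Let $j\in\{1,2\}$, $\xi'\in\Sigma$ and $q\in H^\infty(\mathcal U)$. Apply
Stokes' theorem on $\Sigma_j\cap\{N\le t\}$ to the pullback under
$z=z(\xi)$ of the form $q(z)e^{i\xi'\cdot\gamma(z)}H(\xi,z)\dd z$.

On the outer arc, \eqref{eq:dynkin} and the Cauchy--Green formula give
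\[
 H(\xi,z(\xi))=\tilde f(z(\xi))+O\big(\exp(C|\xi|^{1-a}-|\xi|^\beta)\big),
\]
where $\beta>1-a$ may be chosen. The integral over that arc therefore
tends to $\pm\cF(qf)(\xi')$ as $t\to\infty$. Since $H$ is holomorphic in
$z$, only its $\xi$-derivative enters the area integral, and
\[
 \nabla_\xi H=\frac{e^{-i\xi\cdot\gamma(z)}}{2\pi}
 \int f(s)\,\frac{\gamma(s)-\gamma(z)}{s-z}\,e^{i\xi\cdot\gamma(s)}\dd s .
\]
The difference quotient is bounded in $H^\infty(\mathcal U)$, so the last
integral is $O(\sM e^{-W(\xi)})$.

On the two straight sides we must estimate $\cF(q_\xi f)(\xi)$, where
$q_\xi(s)=1/(s-z(\xi))$ and $\xi=r\be$. For large $N_0$, the function
$q_\xi$ is bounded and holomorphic on a fixed neighborhood of the convex
hull of $\supp f$. Work in the variable $x=\be\cdot\gamma(s)$, and let
$n=\lceil W(\xi)\rceil+2=O(r\Omega'(r))$. Take $\chi_n$ supported in that
neighborhood, equal to $1$ on $\supp f$, with $|\chi_n^{(i)}|\le(Cn)^i$
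for $i\le n$ \cite[Theorem~1.4.2]{Hor}. Then
$|\widehat{\chi_nq_\xi}(\tau)|\le C\min(1,(Cn/|\tau|)^n)$ and
\[
 \cF(q_\xi f)(r\be)=\frac1{2\pi}\int\widehat{\chi_nq_\xi}(\tau)\,\cF f((r-\tau)\be)\dd\tau .
\]
For a large $C_1$, the range $|\tau|>C_1n$ contributes $O(e^{-n})$. For
large $r$, the other range contributes at most
$Cn\sM\exp(-W(\xi)+Cn\Omega'(r))$. The bounded remainder of
$\partial\Sigma_j$ is harmless, since $\Im z(\xi)\ge c$ there.

We have obtained a measure $\mathfrak b$ on $\Sigma_j$, independent of
$q$ and $\xi'$, such that
\begin{equation}\label{eq:rep}
 \cF(qf)(\xi')=\int_{\Sigma_j}q(z(\xi))\,e^{i(\xi'-\xi)\cdot\gamma(z(\xi))}\dd\mathfrak b(\xi).
\end{equation}
In the interior, its density with respect to area is at most
$C\sM e^{-W}$. On the boundary, its density with respect to length is at
most $C\sM\exp(-W+C|\xi|\Omega'(|\xi|)^2)$. The integral converges by
\eqref{eq:kernel}, \eqref{eq:Elower} and $\Omega'\log t=o(1)$.

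\smallskip
\emph{Step 2: localization.} Suppose $\sM>2$. Choose $\xi_0\in\Sigma_2$
and $q_0$ in the unit ball of $H^\infty(\mathcal U)$ with
\[
 |\cF(q_0f)(\xi_0)|e^{W(\xi_0)}\ge\sM/2 .
\]
We show that $R=|\xi_0|$ cannot be large. Choose $j$ so that $\arg\xi_0$
is at a fixed positive distance from the endpoints of $\Theta_j$. Let
$\xi'=\xi_0+\eta$, with $|\eta|\le R^{0.51}$. For
$\xi\in\partial\Sigma_j$ and $t=|\xi|+|\xi'|$, we have
$|\xi-\xi'|\ge ct$. Then \eqref{eq:Elower} gives
$E(\xi',\xi)\ge ct\Omega'(t)/\log t$, which dominates the loss
$Ct\Omega'(t)^2$. By \eqref{eq:kernel} and \eqref{eq:Elower}, the
boundary and the region $|\xi-\xi_0|>R^{0.55}$ together contribute at
most $\sM e^{-W(\xi')-R^{0.09}}$ to \eqref{eq:rep}, when $|q|\le1$.

Let $\fm$ be the image, under $\xi\mapsto k(z(\xi))$, of
\[
 \sM^{-1}e^{W(\xi_0)}e^{i(\xi_0-\xi)\cdot\gamma(z(\xi))}\dd\mathfrak b(\xi)
\]
restricted to $|\xi-\xi_0|\le R^{0.55}$. By \eqref{eq:z}, it is supported
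in $|k|\le CR^{-0.45}$. Define $F$ and $V$ by \eqref{eq:FV}. From
\eqref{eq:kernel},
\begin{equation}\label{eq:Fupper}
 |F(\zeta(\eta))|\le\int|e^{i\zeta(\eta)k}|\dd|\fm|\le CR^{1.1}e^{E(\xi_0+\eta,\xi_0)} .
\end{equation}
Taking $q=1$ in \eqref{eq:rep} gives
\begin{equation}\label{eq:Vsmall}
 |V(\eta)|\le e^{E(\xi_0+\eta,\xi_0)-R^{0.09}}\qquad\text{if }\xi_0+\eta\in\Lambda_+ .
\end{equation}
Taking $q=q_0$ and $\eta=0$ gives $|\int q_0\dd\fm|\ge1/3$. Expand $q_0$
to second order in $k$. The remainder contributes $O(R^{1.1-1.35})$.
Hence $|F(0)|+|F'(0)|+|F''(0)|\ge c$, and $|F(\zeta_*)|\ge c$ for some
$|\zeta_*|\le1$.

\smallskip
\emph{Step 3: Jensen's formula.} By \eqref{eq:Elocal},
\eqref{eq:Fupper}, \eqref{eq:Vsmall} and Lemmas~\ref{lem:transfer}
and~\ref{lem:zero}, $F$ has a zero within $R^{0.45}$ of each point of
$Z\cap B(0,L)$. These zeros are distinct, by the separation of $Z$. Let
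$n(r)$ count the zeros of $F$ in $B(\zeta_*,r)$. Then \eqref{eq:count}
gives
\[
 \int_0^L\frac{n(r)}r\dd r\ge(\fd-o(1))AL^2 .
\]
By Jensen's formula, \eqref{eq:Fupper} and \eqref{eq:Elocal}, the same
integral is at most $(1+o(1))AL^2+C\log R$. Since $\fd\ge1+c$ and
$AL^2\ge R^{0.004}$, this is impossible for large $R$.

Thus $|\xi_0|\le C$, and so $\sM\le C$, independently of $a$. Letting
$a\to0$, we obtain along any ray of $\Sigma_2$
\[
 |\cF f(r\be)|\le C\exp\Big(-\frac{cr}{\log r\,\log\log r}\Big),\qquad r\ge20 .
\]
The logarithmic integral of $r\mapsto\cF f(r\be)$ diverges. As in
Proposition~\ref{prop:rayuniq}, $f=0$.
\end{proof}

\subsection{The parametrix}

Now fix a wide chain and the first weight in \eqref{eq:weights}.

\begin{lemma}\label{lem:peak}
For every $\lambda_0\in\Lambda_+$ with $R=|\lambda_0|$ large, there is a
measure $\mu_{\lambda_0}$, supported within $CR^{-0.45}$ of
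$z(\lambda_0)$, such that
\begin{gather*}
 \int e^{i\lambda_0\cdot\gamma}\dd\mu_{\lambda_0}=1,\qquad
 \|\mu_{\lambda_0}\|\,e^{-W(\lambda_0)}\le e^{-cR/\log^4R},\\
 \Big|\int e^{i\lambda\cdot\gamma}\dd\mu_{\lambda_0}\Big|\le R^{-3}e^{W(\lambda_0)-W(\lambda)},
 \qquad\lambda\in\Lambda_+\cap\Sigma,\ \lambda\ne\lambda_0 .
\end{gather*}
\end{lemma}

\begin{proof}
Use the local model at $\xi_0=\lambda_0$. Let
$\zeta_j=\zeta(\eta^{(j)})$, $1\le j\le m$, be the nonzero points of $Z$
with $|\zeta_j|\le L$. By \eqref{eq:count}, $m=(2\fd+o(1))AL^2$. For a
polynomial $P$ of degree at most $m$, write
\[
 F_0(\zeta)=P(\zeta)e^{-A\zeta^2}=\int_\R e^{i\zeta k}b_P(k)\dd k .
\]
Let $\fm$ be $b_P\dd k$ restricted to the real segment
$|k|\le R^{-0.45}$, and define $F,V$ by \eqref{eq:FV}. The conditions
$V(\eta^{(j)})=0$ are $m$ linear equations for $m+1$ coefficients. Choose
a solution with $\max_{|\zeta|\le L}|P|=1$.

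\smallskip
\emph{Step 1: truncation.} We have
$|P(\zeta)|\le e^{m|\zeta|/L}\le e^{Cm+A|\zeta|^2/10}$. Shifting the line
of integration in the inversion formula gives
$|b_P(k)|\le e^{Cm-k^2/(5A)}$. Here and below, powers of $R$ are absorbed
in $e^{Cm}$. Since $|ky|\le2Ay^2+k^2/(8A)$,
\[
 \int|e^{i\zeta k}|\dd|\fm|\le e^{Cm+2Ay^2},\qquad
 |F(\zeta)-F_0(\zeta)|\le e^{2Ay^2-R^{0.09}} .
\]
If $|\eta|\le R^{0.6}$, then $|y|\le C\epsilon R^{0.6}$. Thus $2Ay^2$
varies by $O(1)$ on the disc that defines $F^*(\zeta(\eta))$.
Lemma~\ref{lem:transfer} now yields
\begin{equation}\label{eq:VF0}
 |V(\eta)-F_0(\zeta)|\le\tfrac1{10}F_0^*(\zeta)+e^{2Ay^2-R^{0.045}},\qquad|\eta|\le R^{0.6}.
\end{equation}

\smallskip
\emph{Step 2: the zeros of $P$.} By \eqref{eq:VF0} and
Lemma~\ref{lem:zero}, $P$ has a zero $\zeta_j'$ within $R^{0.45}$ of each
$\zeta_j$. These are distinct and have modulus at least $1$. They are
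therefore all the zeros of $P$, and
$P(\zeta)=P(0)\prod_j(1-\zeta/\zeta_j')$.

By \eqref{eq:count}, the points $\zeta_j'/L$ become equidistributed in
the unit disc. The logarithmic potential of the uniform measure on that
disc vanishes on the unit circle. Upper semicontinuity gives
\[
 \max_{|\zeta|=L}\sum_j\log\frac{|\zeta-\zeta_j'|}L\le o(m).
\]
Also $\sum_j\log(L/|\zeta_j'|)=m/2+o(m)$. The singularity at $0$ causes
no difficulty here, because $B(0,r)$ contains at most $Cm(r/L)^2$ of the
zeros for $r\ge R^{1/2}$, and $R^{-0.004}\log R\to0$. By the maximum
principle, applied inside and outside $B(0,L)$,
\[
 |P(\zeta)|\le|P(0)|\exp\Big(\frac m2+m\log^+\frac{|\zeta|}L+o(m)\Big).
\]
In particular $|P(0)|\ge e^{-m}$, and $|V(0)|=|F(0)|\ge|P(0)|/2$. Now use
$|e^{-A\zeta^2}|=e^{2Ay^2-A|\zeta|^2}$, the inequality $1+2\log t\le t^2$,
and $\fd\le1-c$. They give
\[
 |F_0(\zeta)|\le|P(0)|e^{2Ay^2-cm},\qquad|\zeta|\ge L-R^{0.4}.
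\]

\smallskip
\emph{Step 3: the other points.} Let
$\lambda=\lambda_0+\eta\in\Lambda_+\cap\Sigma$, with $\eta\ne0$. We claim
that
\begin{equation}\label{eq:peak}
 |V(\eta)/V(0)|\le R^{-3}e^{E(\lambda,\lambda_0)} .
\end{equation}
If $|\zeta(\eta)|\le L$, the left side is zero. If $|\zeta(\eta)|>L$ and
$|\eta|\le R^{0.6}$, use Step~2, \eqref{eq:VF0} and \eqref{eq:Elocal}. If
$|\eta|>R^{0.6}$, the left side is at most $\exp(Cm+C|\eta|R^{-0.45})$.
On the other hand, \eqref{eq:Elower} and the convexity of
$E(\cdot,\lambda_0)$ give $E(\lambda,\lambda_0)\ge c|\eta|R^{-0.401}$.
This proves the claim.

Define $\mu_{\lambda_0}=V(0)^{-1}e^{-i\lambda_0\cdot\gamma}\fm$, regarded
as a measure in the variable $z$. Then
\[
 \int e^{i\lambda\cdot\gamma}\dd\mu_{\lambda_0}=e^{i\eta\cdot\gamma(z_0)}V(\eta)/V(0).
\]
The first and third assertions follow from \eqref{eq:kernel} and
\eqref{eq:peak}. Since $k$ is real on the support of $\fm$, we have there
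$|e^{-i\lambda_0\cdot\gamma}|=e^{\lambda_0\cdot\nabla W(\lambda_0)}=e^{N\Omega'(N)}$,
where $N=N(\lambda_0)$. Finally,
$\Omega(N)-N\Omega'(N)\asymp R/\log^4R$, which proves the second
assertion.
\end{proof}

\begin{proposition}\label{prop:scatpar}
A scattered set $\Lambda_+$ with a wide chain has a parametrix.
\end{proposition}

\begin{proof}
Put $W=0$ at the finitely many points of $\Lambda_+\setminus\Sigma$. Let
$X$ be the space of sequences on $\Lambda_+$ with finite norm
$\|d\|=\sup|d_\lambda|e^{W(\lambda)}$, and put $\cD g=\cF g|_{\Lambda_+}$.
Since $W=o(\omega_*)$, (P2) holds. Take a cutoff $\chi$ equal to $1$ near
$s(\Theta)$. For a large $R_1$, define
\[
 \cE d(s)=\chi(s)\sum_{|\lambda|\ge R_1}d_\lambda\int\frac{\mathrm d\mu_\lambda(z)}{2\pi i(s-z)} .
\]
On the support of $\mu_\lambda$, we have $\Im z\asymp\log^{-3}|\lambda|$.
The $j$th derivative of the sum is therefore at most
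\[
 \|d\|\,j!\sum_\lambda(C\log^3|\lambda|)^{j+1}e^{-c|\lambda|/\log^4|\lambda|}
 \le\|d\|\,C_\beta^{j+1}(j!)^\beta
\]
for every $\beta>1$. Hence $\cE d\in\cG$. Since
$\sum|d_\lambda|\,\|\mu_\lambda\|\le C\|d\|$, formula \eqref{eq:pole}
proves (P1). It also gives, for $\lambda'\in\Lambda_+$,
\[
 \cF\cE d(\lambda')=\sum_{|\lambda|\ge R_1}d_\lambda\int e^{i\lambda'\cdot\gamma}\dd\mu_\lambda
 +O\big(\|d\|e^{-c\omega_*(\lambda')}\big).
\]
The error term is a compact operator on $X$. By Lemma~\ref{lem:peak},
the main term is the identity plus an operator whose $\lambda$th column
has norm $O(\langle\lambda\rangle^{-3})$. For the finitely many rows
outside $\Sigma$, this follows from the bound on $\|\mu_\lambda\|$. The
column norms are summable, so this operator is a norm limit of operators
of finite rank. Thus (P3) holds with $Td=\cF\cE d|_{\Lambda_+}-d$.
\end{proof}

\subsection{Proofs of the main results}

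\begin{proof}[Proof of Theorem~\ref{thm:main}]
If neither measure covers $\Gamma$, Lemma~\ref{lem:chains} gives a wide
chain for each nonempty $\Lambda_\pm$. Propositions~\ref{prop:raypar}
and~\ref{prop:scatpar} give parametrices, and
Proposition~\ref{prop:fredholm} proves (i). If one of the measures covers
$\Gamma$, the support of any compactly supported $f$ lies in the interior
of the range of a narrow chain. Parts (ii) and (iii) follow from
Propositions~\ref{prop:rayuniq} and~\ref{prop:scatuniq}.
\end{proof}

We return to the normalization of the introduction. On $\Gamma_+$,
oriented by increasing $t$, we have $\Theta_+=[-\pi/2,0]$. By the proof of
Lemma~\ref{lem:chains}, covering holds exactly when every exact chain
leaves each compact subarc.

\begin{proof}[Proof of Corollary~\ref{cor:cross}]
The set $\Lambda_+$ consists of the positive horizontal arm and the
negative vertical arm. The exact chain starting at $t_0$ first reaches
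$t_1=t_0+2D_A^+$, and then decreases $1/t$ by $2D_B^-$. It leaves every
compact subarc if and only if $2D_B^-(t_0+2D_A^+)\ge1$. This holds for
all $t_0>0$ if and only if $4D_A^+D_B^-\ge1$. The other two arms are
treated in the same way.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:squares}]
Away from the axes, the points $(am^2,-bn^2)$ are locally close to a
lattice with sides comparable to $|\xi|^{1/2}$ and cell area
$4\sqrt{ab|\xi_1\xi_2|}$. Hence $\Lambda_T$ is scattered, with
$\rho=(4\sqrt{ab|\sin\vartheta\cos\vartheta|})^{-1}$. Write $t=e^x$ and
$\tan\vartheta=-e^{2\tau}$. The equation of an exact chain becomes
\[
 \frac{\mathrm dx}{\mathrm d\tau}=\frac{c_0}{\cosh(x-\tau)},\qquad c_0=\frac1{2\sqrt{ab}} .
\]
If $c_0\ge1$, there is a solution $x=\tau+\mathrm{const}$. It covers any
bounded arc once $T$ is large. If $c_0<1$, then $v=x-\tau$ is strictly
decreasing, and the total increase of $x$ is at most
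$\int_\R c_0(\cosh v-c_0)^{-1}\dd v<\infty$. An arc on which $x$ varies
by more than this amount is not covered for any $T$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\medskip
\noindent
The critical density for smooth measures is thus determined for every
analytic curve of positive curvature and every regular set in
transversal directions. We have not determined the least regularity
needed for uniqueness, nor whether \eqref{eq:raydens} can be replaced by
a condition of Beurling--Malliavin type. Directions normal to the curve,
and with them closed curves, remain outside the method.

\end{document}
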